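# A determinant proof that the Ancona–Frățilă–Vezzani Jacobians do not descend to ℚ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona, Frățilă and Vezzani found curves $y^2=x^{2g+2}-a$ over $\mathbb Q(\sqrt p)$ that are isomorphic to their Galois conjugates, but whose Jacobians do not descend to $\mathbb Q$ even up to isogeny. Their proof uses a Galois-equivariant Hyodo–Kato comparison theorem. We give a half-page proof from textbook facts. A descent would produce an endomorphism whose determinant on 1-forms has negative norm, whereas over a real field this determinant is an integer. The proof also needs fewer hypotheses.

## 1. Introduction

Let $L\subset\mathbb R$ be a real quadratic field, with nontrivial automorphism $z\mapsto\bar z$ and norm $N(z)=z\bar z$. A bar on a variety, morphism or differential form over $L$ denotes its conjugate under this automorphism. For $g\ge1$ and $a\in L^\times$, let $C_a$ be the smooth projective curve of genus $g$ with affine equation

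$$y^2=x^{2g+2}-a .$$

Its conjugate is $C_{\bar a}$. An abelian variety over $L$ *descends up to isogeny* if it is isogenous over $L$ to $A_L=A\times_{\mathbb Q}L$ for some abelian variety $A$ over $\mathbb Q$.

### Previous results

Shimura [6] constructed complex hyperelliptic curves that are isomorphic to their complex conjugates but whose Jacobians do not descend to $\mathbb R$. For related results in genus 2 over number fields, see Mestre [2] and the references in the introduction of [1]. Ancona, Frățilă and Vezzani gave explicit examples of unbounded genus. Their main theorem is the following.

**Theorem 1** ([1, Theorem 1.1]). *Let $g\equiv1\pmod 4$, let $p\equiv1\pmod4$ be a prime not dividing $g+1$, and let $L=\mathbb Q(\sqrt p)$. For infinitely many $a\in L^\times$, the curve $C_a$ is isomorphic to $C_{\bar a}$ over $L$, but its Jacobian $J(C_a)$ does not descend up to isogeny.*

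The only earlier proof I know is that of [1]. It starts from the Hyodo–Kato isomorphism for motives and its Galois-equivariant form. It then defines filtered "ramified periods" and proves that they obstruct descent. Finally, it computes one such period using a model with good reduction over $\mathbb Q_p$, and shows that this period is nontrivial.

### What is new

We replace all of these steps by one determinant computation, which proves a stronger statement.

**Theorem 2.** *Let $L$ be a real quadratic field and let $g\equiv1$ or $2\pmod4$. Suppose that $a,v\in L^\times$ satisfy*

$$N(v)=-1,\qquad a/\bar a=v^{2g+2}.$$

*Then $C_a$ is isomorphic to $C_{\bar a}$ over $L$, but $J(C_a)$ does not descend up to isogeny.*

This implies Theorem 1 and its explicit form [1, Theorem 6.1]. It removes the condition $p\nmid g+1$ and the condition on the $p$-adic valuation of $a$, and it adds the genera $g\equiv2\pmod 4$. The proof uses no $p$-adic cohomology, motives or reduction modulo a prime. It does not require computing the endomorphism ring or the isogeny factors of the Jacobian.

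Section 2 contains the whole proof of Theorems 1 and 2. Section 3 is a complement, showing that Theorem 1 holds with no congruence condition on $g$. The general $p$-adic criterion [1, Theorem 5.4] is neither used nor reproved.

**Credit.** The curves, the element $v$ of norm $-1$, the isomorphism $\varphi$ below, and the use of a determinant on 1-forms with exponent $g(g+1)/2$ all come from [1]. Comparing an isogeny with its conjugate is standard in descent theory. See Ribet [5, §§7–8], which also contains a related sign argument of Serre for elliptic curves over imaginary quadratic fields. The lemma below is classical. The new observation is that it can take the place of the $p$-adic obstruction.

## 2. The proof

Write $\Omega(X)=H^0(X,\Omega^1_X)$. We use two standard facts, over a field of characteristic zero.

**(a)** For an abelian variety $B$, the space $\Omega(B)$ is dual to $\operatorname{Lie}(B)$, and $[m]$ acts on it as multiplication by $m$. If $f\colon B\to B'$ is an isogeny of degree $m$, there is an isogeny $h\colon B'\to B$ over the same field with $hf=[m]$. See [3].

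**(b)** For a smooth projective curve $C$ with a rational point, pullback by the Abel–Jacobi map is an isomorphism $\Omega(J(C))\cong\Omega(C)$ [4, Proposition 2.2]. It is independent of the point, and compatible with isomorphisms of curves and with base change. This applies to $C_a$, whose two points at infinity are rational.

**Lemma.** *Let $B$ be an abelian variety over a field $k\subset\mathbb R$, and let $e$ be an endomorphism of $B$ defined over $k$. Then the determinant of $e^*$ on $\Omega(B)$ lies in $\mathbb Z$.*

*Proof.* This determinant equals that of the tangent map $de$ on $V=\operatorname{Lie}(B)\otimes_k\mathbb R$. The identity component $B(\mathbb R)^0$ is a compact connected commutative Lie group with Lie algebra $V$. Hence the kernel $\Lambda$ of $\exp\colon V\to B(\mathbb R)^0$ is a lattice of full rank. Since $e\circ\exp=\exp\circ\,de$, we have $de(\Lambda)\subset\Lambda$. So $de$ has an integer matrix in a basis of $\Lambda$. ∎

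**Proof of Theorem 2.** Since $a=v^{2g+2}\bar a$, the formula

$$\varphi(x,y)=(vx,\;v^{g+1}y)$$

defines an isomorphism $\varphi\colon C_{\bar a}\to C_a$ over $L$. Put $J=J(C_a)$, so that $\bar J=J(C_{\bar a})$, and write $\varphi\colon\bar J\to J$ also for the induced isomorphism. The forms

$$\omega_j=x^{g-j}\,\frac{dx}{y}\qquad(1\le j\le g)$$

are a basis of $\Omega(C_a)=\Omega(J)$. Their conjugates $\bar\omega_j$, given by the same formulas, are a basis of $\Omega(\bar J)$. Substitution gives

$$\varphi^*\omega_j=v^{-j}\,\bar\omega_j. \tag{1}$$

Suppose that $f\colon A_L\to J$ is an isogeny over $L$, with $A$ defined over $\mathbb Q$. Choose $h\colon J\to A_L$ with $hf=[m]$ and $m\geq 1$. Since $A_L$ is its own conjugate, we can form the endomorphism

$$e\colon\ A_L\xrightarrow{\ \bar f\ }\bar J\xrightarrow{\ \varphi\ }J\xrightarrow{\ h\ }A_L .$$

Fix a $\mathbb Q$-basis of $\Omega(A)$. For a homomorphism $u$ between any of $A_L$, $J$, $\bar J$, let $\delta(u)\in L$ be the determinant of $u^*$ in the chosen bases. Then $\delta$ is multiplicative, and

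$$\delta(h)\,\delta(f)=m^g,\qquad \delta(\bar f)=\overline{\delta(f)},\qquad \delta(\varphi)=v^{-g(g+1)/2}.$$

The first equality follows from (a). The second holds because conjugation fixes the basis of $\Omega(A)$ and sends $\omega_j$ to $\bar\omega_j$. The third follows from (1).

As $g\equiv1$ or $2\pmod 4$, the integer $g(g+1)/2$ is odd, so $N(\delta(\varphi))=-1$. Conjugate numbers have the same norm, and therefore

$$N(\delta(e))=N\big(\delta(h)\,\delta(f)\big)\,N(\delta(\varphi))=-m^{2g}<0 .$$

But $\delta(e)\in\mathbb Z$ by the Lemma, so $N(\delta(e))=\delta(e)^2\ge0$. This is a contradiction. ∎

**Proof of Theorem 1.** By Fermat's two-square theorem, $p=s^2+t^2$ with $s,t$ positive integers. Put

$$v=\frac{s+\sqrt p}{t},\qquad a=r\,(p+s\sqrt p)^{g+1}\quad(r\in\mathbb Q^\times). \tag{2}$$

Then $N(v)=(s^2-p)/t^2=-1$, and

$$\frac{p+s\sqrt p}{p-s\sqrt p}=\frac{(\sqrt p+s)^2}{p-s^2}=v^2 .$$

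Hence $a/\bar a=v^{2g+2}$, and Theorem 2 applies for each of the infinitely many values of $r$. ∎

The parameters in [1, Theorem 6.1] have the form $a=b^2p^n$, with $b/\bar b=v^{g+1}$ and $N(v)=-1$. They satisfy $a/\bar a=v^{2g+2}$, so Theorem 2 covers all of them.

**Examples.** With $L=\mathbb Q(\sqrt5)$ and $v=(1+\sqrt5)/2$, Theorem 2 applies to

$$y^2=x^{6}-(5+2\sqrt5)\qquad\text{and}\qquad y^2=x^{12}-(9+4\sqrt5).$$

## 3. Complement: the other genera

This section is not needed for Theorems 1 and 2. When $g\equiv0$ or $3\pmod4$, the determinant $\delta(\varphi)$ has norm $+1$. For suitable $r$ in (2), a single matrix entry can be used instead.

**Theorem 3.** *Let $p=s^2+t^2$ be an odd prime, and let $g\ge1$ be such that $g+1$ is not a power of $p$. For all but finitely many primes $r$, the curve $C_a$ with $a=r(p+s\sqrt p)^{g+1}$ is isomorphic to $C_{\bar a}$ over $L=\mathbb Q(\sqrt p)$, but $J(C_a)$ does not descend up to isogeny.*

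*Proof.* Take $v$ as in (2), and put $n=2g+2$ and $J=J(C_a)$. Let $j\ge1$ be the largest power of $p$ dividing $g+1$. Then $j$ is odd, $j\le g$, and $p\nmid n/j$.

Write $M(u)$ for the matrix of the tangent map of a homomorphism $u$, in the bases dual to those of Section 2. For $c,\lambda\in\mathbb C^\times$, the formula $\varphi_\lambda(x,y)=(\lambda x,\lambda^{g+1}y)$ defines an isomorphism $C_c\to C_{\lambda^nc}$. As in (1),

$$M(\varphi_\lambda)=\operatorname{diag}(\lambda^{-1},\dots,\lambda^{-g}).$$

In particular, $\varphi_v\colon C_{\bar a}\to C_a$ is an isomorphism over $L$.

Put $a_0=(p+s\sqrt p)^{g+1}$. The ring of complex endomorphisms of $J(C_{a_0})$ is finitely generated, and its elements are defined over number fields. So they are all defined over one number field $F$ with $L\subset F\subset\mathbb C$. Let $r$ be any prime unramified in $F$, and let $u$ be any endomorphism of $J$ over $L$.

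*Step 1: $M(u)$ is diagonal.* Put $\rho=r^{1/n}$. Then $\varphi_\rho^{-1}u\varphi_\rho$ is a complex endomorphism of $J(C_{a_0})$, so its matrix entries $\rho^{k-l}M(u)_{kl}$ lie in $F$. For $k\ne l$ we have $\rho^{k-l}\notin F$, since its valuation at a prime above $r$ would be $(k-l)/n\notin\mathbb Z$. As $M(u)_{kl}\in L\subset F$, this forces $M(u)_{kl}=0$.

*Step 2: $M(u)_{jj}$ is rational.* Let $\zeta$ be a primitive $n$-th root of unity. The forms $\omega_k$ and their complex conjugates are a basis of $H^1(J(\mathbb C),\mathbb C)$. On this space $\varphi_\zeta^*$ therefore has the $2g$ distinct eigenvalues $\zeta^{\pm1},\dots,\zeta^{\pm g}$.

Both $\varphi_\zeta^*$ and $u^*$ preserve $H^1(J(\mathbb C),\mathbb Q)$. Hence the eigenline $\mathbb C\omega_j=\ker(\varphi_\zeta^*-\zeta^{-j})$ is spanned by a class with coefficients in $\mathbb Q(\zeta^j)$. By Step 1, $u^*$ multiplies this class by $M(u)_{jj}$. Thus $M(u)_{jj}\in L\cap\mathbb Q(\zeta^j)$. This intersection is $\mathbb Q$, because $p$ ramifies in $L$ but not in the $(n/j)$-th cyclotomic field.

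*Step 3.* Suppose that $J$ descends up to isogeny, and take $f,h,m$ as in Section 2. Put $X=\overline{M(f)}\,M(h)$. Since $M(h)M(f)=mI$, we have $\bar XX=m^2I$.

Apply Steps 1 and 2 to $u=\varphi_v\bar fh$. They show that $X=M(\varphi_v)^{-1}M(u)$ is diagonal, with $X_{jj}=v^jq$ for some $q\in\mathbb Q$. As $j$ is odd,

$$m^2=N(X_{jj})=N(v)^jq^2=-q^2,$$

a contradiction. ∎
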